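# Measuring Scars Without Random Matrix Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

The strength of a periodic orbit scar is usually predicted by multiplying a short-time spectral envelope by fluctuations borrowed from random matrix theory (RMT). We show that, for suitable test states, this prediction holds as an inequality for the exact eigenstates of every quantum map with a hyperbolic periodic orbit. Test states grown from a single squeezed Gaussian and concentrated on the orbit have mean inverse participation ratio at least $(2\kappa-o(1))\lambda^{-1}\log(1/\hbar)$. Here $\lambda$ is the instability exponent and $\kappa=0.68698\ldots$. The factor 2, normally attributed to Porter–Thomas statistics, is forced by the purity of the eigenstates. For a fixed point in one degree of freedom, no test state concentrated on the orbit can guarantee a larger constant. The bound is attained by quantum cat maps. We also obtain eigenstate overlaps that exceed the short-time envelope by a further factor of $\log(1/\hbar)$.

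## I. INTRODUCTION

### A. Background

A wavepacket launched on an unstable periodic orbit returns several times before it disperses. Heller [1] deduced from this that some eigenstates must have unusually large overlaps with the packet. Let $U$ be a quantum map on an $N$-dimensional space, with an orthonormal eigenbasis $U|n\rangle=e^{-iE_n}|n\rangle$. The effect on a normalized test state $\Psi$ is summarized by the inverse participation ratio

$$
{\rm IPR}(\Psi)=N\sum_n I_n^2,\qquad I_n=|\langle n|\Psi\rangle|^2 . \tag{1}
$$

Kaplan and Heller [2] sharpened the probe by adding up the time iterates of a Gaussian coherently, using a Gaussian window of duration $T_0$. They arrived at

$$
{\rm IPR}\approx F\sqrt\pi\,T_0,\qquad T_0=\frac{c}{2\lambda}\log\frac{A}{4\hbar}. \tag{2}
$$

Here $A$ is the area in which the dynamics is linear, $c$ is an adjustable constant, and $F$ is 2 for complex overlaps and 3 for real ones.

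Three questions remain. Equation (2) depends on the hypothesis that long-time recurrences behave like Gaussian random variables [3], so it is not a proven property of any given map. The constant $c$ is undetermined, since raising it increases the IPR but pushes the test state out of the linear region. Finally, it was not shown that another test state could not do better. We address all three questions.

### B. Measures

Let $\lambda$ be the largest instability exponent of the orbit per time step, let $d$ be the number of degrees of freedom, and put

$$
T_E=\lambda^{-1}\log(1/\hbar).
$$

We call a test state *local* if, up to an error $O(\hbar^\infty)$, it lies in a neighborhood of the orbit that shrinks as $\hbar\to0$. We assume only that $U$ is semiclassical near the orbit, in the sense of Sec. II A. The dynamics there may be nonlinear, and elsewhere it is arbitrary. For every $\epsilon>0$ and sufficiently small $\hbar$ we prove the following.

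1. **Guaranteed IPR.** For any $d$ and any period, there is an explicit family of local test states, each a windowed time average of one Gaussian, such that
$$
\mathbb E\,{\rm IPR}\ \ge\ (2\kappa-\epsilon)\,T_E,\qquad \kappa=0.68698\ldots \tag{3}
$$
The average is over the center and orientation of the Gaussian and the quasienergy of the test state. The map $U$ is fixed.

2. **Equality.** For cat maps along suitable sequences of $N$, the mean IPR of this family lies between $(2\kappa-\epsilon)T_E$ and $(2\kappa+\epsilon)T_E$.

3. **Large overlaps.** Take the time averages of a random superposition of Gaussians near the orbit. With probability tending to one, one of these local test states satisfies
$$
\max_n I_n\ \ge\ \left(\tfrac14-\epsilon\right)\frac{T_E\log N}{N}. \tag{4}
$$
The short-time envelope alone gives only $T_E/N$.

4. **Optimality.** For a fixed point with $d=1$, there is a random unitary $U'$ that agrees with $U$ near the orbit and for which *every* local test state has
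$$
\mathbb E_{U'}\,{\rm IPR}\ \le\ (2\kappa+\epsilon)\,T_E . \tag{5}
$$
Moreover $\max_nI_n\le(1+\epsilon)T_E\log N/N$ with probability tending to one. Thus the constant in (3) and the order of magnitude in (4) are the best that knowledge of the orbit's neighborhood can guarantee.

### C. Earlier scar measures

Time-averaged wavepackets were used by de Polavieja, Borondo and Benito [4], and were developed into "scar functions" by Vergini and collaborators [5]. The cosine window of [5] minimizes the energy dispersion. Eswarathasan and Nonnenmacher [6] made that construction rigorous up to the full Ehrenfest time for nonlinear flows on surfaces. Faure, Nonnenmacher and De Bièvre [7] used similar sums to build strongly scarred cat map eigenstates at exceptional values of $N$.

Quasimodes of this kind, combined with eigenvalue counting, give an IPR of order $T_E$. They do not give the factor $F$. That factor comes from a statistical model in [2,3], in the scar-state theory of Lee and Creagh [8], and in recent work on quantum birthmarks [9].

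The window also matters. With the value $c=0.6$ used in [2], Eq. (2) gives $0.53\,FT_E$. The cosine window gives $(\frac13+\frac{5}{2\pi^2})FT_E=0.587\,FT_E$. A larger $c$ raises the nominal value of (2), but for any fixed $c$ the Gaussian window leaves a fixed fraction of the norm outside the linear region. The constant $\kappa$ comes from an extremal problem solved by Garsia, Rodemich and Rumsey [10].

In finite dimensions, averaging over a 2-design such as a complete set of mutually unbiased bases reproduces the RMT fourth moment [11]. Blume-Kohout and Turner [12] showed that Gaussian states cannot form such a design; see also [13]. We use their separation of two copies into sum and difference coordinates. Our new step is a thermal representation of the difference state, which yields a one-sided inequality although the design property fails.

Section II constructs wavepackets that stay near the orbit without overlapping their own past. Section III derives the factor 2, and Sec. IV gives results 1 and 2. Sections V and VI give results 3 and 4. Longer orbits are treated in Sec. VII.

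## II. GAUSSIAN WAVEPACKETS NEAR AN UNSTABLE ORBIT

### A. Semiclassical dynamics

Phase space is the unit torus of dimension $2d$, so that $N=(2\pi\hbar)^{-d}$. States on the torus are quasiperiodic distributions on $\mathbb R^d$, and Gaussians are placed on the torus by periodization. We call a quantity *negligible* if it is $O(\hbar^\infty)$. Periodization changes the norm of every Gaussian used below by a negligible amount. The round coherent states $|x\rangle$ satisfy $N\int|x\rangle\langle x|\,dx=1$.

Until Sec. VII the orbit is a hyperbolic fixed point, at the origin, of a smooth symplectic map $M$. Its linearization $D$ has spectral radius $e^\lambda$. We assume that for $x$ in a fixed neighborhood of the origin, all $y$, and every $j$,

$$
|\langle y|U^{\pm1}|x\rangle|\le C_j\left(1+\hbar^{-1/2}|y-M^{\pm1}x|\right)^{-j}. \tag{H1}
$$

In Sec. VI only, we also assume that for $|x|\le\hbar^{1/3}$,

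$$
\|(U-U_{\rm lin})|x\rangle\|=O\!\left(\hbar^{-1}(|x|+\sqrt\hbar)^3\right), \tag{H2}
$$

where $U_{\rm lin}$ is the quantization of $D$ with a suitable overall phase. Both conditions are standard properties of quantized smooth maps, including kicked maps and cat maps [14].

For a phase space region $\Omega$ let

$$
\pi_\Omega=N\int_\Omega|x\rangle\langle x|\,dx,\qquad 0\le\pi_\Omega\le1 .
$$

A state *lives in* $\Omega$ if $\pi_{\Omega^c}$ applied to it is negligible.

Fix a small $\delta>0$ and set $\sigma=\hbar^{1/2-\delta/4}$. Coherent states a distance $\sigma$ apart have negligible overlap, and $N$ is only a power of $1/\hbar$. Hence (H1) shows that $U^{\pm1}$ takes a state living in $\Omega$, near the origin, to a state living within $\sigma$ of $M^{\pm1}\Omega$. Similarly, applying $\pi_{\Omega'}$ leaves a state living within $O(\sigma)$ of both $\Omega$ and $\Omega'$.

The errors in successive steps add. For $O(\log(1/\hbar))$ steps near the origin, quantum states therefore follow *pseudo-orbits*, meaning sequences with $x_{t+1}=Mx_t+O(\sigma)$. In particular, a product of propagators and cutoffs is negligible unless some pseudo-orbit meets all the cutoffs in order.

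### B. Packets that do not return

For $\delta\le\beta<\frac12-\delta$ define

$$
r=\hbar^{1/2-\beta},\qquad t_1=\left\lfloor(\tfrac12-\beta-\delta)T_E\right\rfloor,\qquad T=2t_1+1 . \tag{6}
$$

Write $x=(u,v)$ in unstable and stable components. Choose a norm $|x|=|u|+|v|$ in which, for some $\mu>0$,

$$
|Du|\ge e^\mu|u|,\qquad |Dv|\le e^{-\mu}|v|,\qquad \|D^{\pm1}\|\le e^{\lambda(1+\delta/2)} .
$$

Set $c_1=(1-e^{-\mu})/2$. Let $x_*$ be a point of the unstable subspace with $|x_*|=r$, and let $B$ be the ball of radius $c_1r/4$ about it.

We claim that if a normalized state $g$ lives in $B$, then $U^tg$ lives within $O(\hbar^{\delta/2})$ of the origin for $|t|\le t_1$, and

$$
\langle g|U^t|g\rangle=O(\hbar^\infty)\qquad\text{for }1\le|t|\le T-1 . \tag{7}
$$

A pseudo-orbit starting in $B$ obeys $|x_t|=O(re^{\lambda(1+\delta)|t|})$. For $|t|\le t_1$ this is $O(\hbar^{\delta/2})$, which proves the first assertion.

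For the second, let $G=|u|-|v|$. The nonlinear terms of $M$ are $o(|x|)$ in this region, so

$$
G(x_{t+1})-G(x_t)\ \ge\ c_1|x_t|-O(\sigma). \tag{8}
$$

The accumulated error $t_1\sigma$ is $o(r)$. On $B$ we have $|G-r|\le c_1r/4$, and the first step out of $B$ raises $G$ by at least $\frac78c_1r-o(r)$. Consequently

$$
G\ge r+\tfrac12c_1r\quad\text{for }1\le t\le t_1,\qquad G\le r+\tfrac13c_1r\quad\text{for }-t_1\le t\le0 .
$$

These two regions are separated by much more than $\sigma$. For $t>0$ write $\langle g|U^tg\rangle=\langle U^{-t''}g|U^{t'}g\rangle$ with $1\le t'\le t_1$ and $0\le t''\le t_1$. This gives (7), and negative $t$ follow by conjugation.

## III. WAVEPACKET AVERAGING: THE FACTOR OF TWO

### A. Random ellipses

Let $g$ be a product of $d$ squeezed Gaussians. In each mode the Wigner function has variances $\hbar L^{2}/2$ and $\hbar L^{-2}/2$, with $L\ge1$. The $d$ ellipses are oriented independently and uniformly. We write $\Sigma$ for the resulting covariance matrix. The center of $g$ is normally distributed about $x_*$ with covariance $w^2$ times the identity. We require $\hbar L^2<w^2$, and that $\hbar L^2$ vanish as a power of $\hbar$.

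We will show that for *any* orthonormal basis $|n\rangle$,

$$
\mathbb E\,{\rm IPR}(g)\ \ge\ 2\left(\frac2\pi\arctan L\right)^{d}\left(1-\frac{\hbar L^2}{4w^2}\right)^{d}-O(\hbar^\infty). \tag{9}
$$

For $1\ll L\ll w/\sqrt\hbar$ the right side tends to the RMT value 2.

### B. Two copies of the packet

The mean of $|\langle g|n\rangle|^4$ is the expectation value of

$$
\mathcal R=\mathbb E\,\big(|g\rangle\langle g|\otimes|g\rangle\langle g|\big)
$$

in $|n\rangle\otimes|n\rangle$. We compute on $\mathbb R^d$. All the operators involved are mixtures of operators with Gaussian kernels, so they can be paired with these distributions.

First we modify the ensemble slightly, giving the center the orientation-dependent covariance $(w_1^2-\Sigma)/2$. Denote the new average by $\mathbb E'$. A pointwise comparison of the two normal densities gives, for any nonnegative quantity,

$$
\mathbb E\ge\left(1-\frac{\hbar L^2}{4w^2}\right)^d\mathbb E'\qquad\text{if }w_1^2=2w^2,
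$$

$$
\mathbb E\le\left(1+\frac{\hbar L^2}{4w^2}\right)^d\mathbb E'\qquad\text{if }w_1^2=2w^2+\tfrac12\hbar L^2 . \tag{10}
$$

Now pass to the canonical coordinates $y_\pm=(y_1\pm y_2)/\sqrt2$. In the modified ensemble at fixed orientation, the two-copy Wigner function is a product of two Gaussians. The one in $y_+$ has covariance $w_1^2$, and the one in $y_-$ has covariance $\Sigma$.

Only the second factor depends on the orientation. The modified two-copy operator is therefore $\varrho_+\otimes\rho_L^{\otimes d}$, where $\varrho_+$ is a fixed Gaussian state and $\rho_L$ is the rotation average of a squeezed vacuum. In the oscillator basis,

$$
\rho_L=\sqrt{1-z_0^2}\,\sum_{k\ge0}\binom{2k}{k}\frac{z_0^{2k}}{4^k}\,|2k\rangle\langle2k|,\qquad z_0=\frac{L^2-1}{L^2+1}. \tag{11}
$$

Let $P$ be the parity operator. Let $\tau_z=(1-z)z^{\hat n}$ be a thermal state, whose Wigner function has variance $a\hbar/2$ with $a=(1+z)/(1-z)$. Inserting Wallis's integral

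$$
\binom{2k}{k}4^{-k}=\frac2\pi\int_0^{\pi/2}\cos^{2k}\!\alpha\,d\alpha
$$

into (11) gives

$$
\rho_L=(1+P)\int\tau_z\,d\nu,\qquad z=z_0\cos\alpha,\qquad d\nu=\frac{\sqrt{1-z_0^2}}{\pi(1-z)}\,d\alpha , \tag{12}
$$

with $0\le\alpha\le\pi/2$. The measure $\nu$ is positive, and $1\le a\le L^2$ on its support. We will need

$$
\int d\nu=\frac2\pi\arctan L,\qquad \int\frac{d\nu}{a}=1-\frac2\pi\arctan L\le\frac{2}{\pi L}. \tag{13}
$$

The first formula is an elementary integral. The second follows by taking the trace of (12), since ${\rm tr}\,P\tau_z=1/a$.

### C. The lower bound

For $z=(z_1,\dots,z_d)$, let $\tau_{z,x}$ be the product thermal state displaced to $x$, and let $\Sigma_z$ be its covariance. Comparing Wigner functions once more, the product of $\varrho_+$ with the thermal state in $y_-$ equals

$$
\mathbb E_x\,\big(\tau_{z,x}\otimes\tau_{z,x}\big),
$$

where $x$ is normal about $x_*$ with covariance $(w_1^2-\Sigma_z)/2$.

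The parity $P_j$ of the $j$th difference coordinate exchanges mode $j$ between the two copies. It commutes with $\tau_{z,x}\otimes\tau_{z,x}$. Expanding $\prod_j(1+P_j)$, we obtain the identity

$$
\mathbb E'|\langle g|n\rangle|^4=\sum_{J\subset\{1,\dots,d\}}\int d\nu^{\otimes d}\ \mathbb E_x\,{\rm tr}\,\rho_J^2 . \tag{14}
$$

Here $\rho=\tau_{z,x}^{1/2}|n\rangle\langle n|\tau_{z,x}^{1/2}$, and $\rho_J$ is its reduction to the modes in $J$.

Every term of (14) is nonnegative. The empty set contributes $({\rm tr}\rho)^2=Q_n^2$, where

$$
Q_n=\langle n|\tau_{z,x}|n\rangle .
$$

The full set contributes ${\rm tr}\rho^2$. This is *also* $Q_n^2$, because $\rho$ has rank one. Hence

$$
\mathbb E'\,{\rm IPR}(g)\ \ge\ 2\int d\nu^{\otimes d}\ \mathbb E_x\,N\sum_nQ_n^2 , \tag{15}
$$

with equality when $d=1$.

A thermal state is a mixture of coherent states, so $\sum_nQ_n=1+O(\hbar^\infty)$. The Cauchy–Schwarz inequality then gives $N\sum_nQ_n^2\ge1-O(\hbar^\infty)$. Together with (10) and (13), this proves (9).

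## IV. COHERENT WAVEPACKET SUMS

### A. Theory

Take

$$
\beta=\delta,\qquad L=\hbar^{-\delta/4},\qquad w=\hbar^{1/2-\delta/2},
$$

so that $\sqrt\hbar\ll L\sqrt\hbar\ll w\ll r$, with each ratio a power of $\hbar$. Outside an event of negligible probability, the center of $g$ lies in the inner half of $B$, and $g$ lives in $B$. We discard that event. Since an IPR never exceeds $N$, this has a negligible effect on all averages.

For a window with $\sum_t|f_t|^2=1$ and a quasienergy $\theta$, define

$$
\Psi=\sum_{|t|\le t_1}f_t\,e^{i\theta t}\,U^t g . \tag{16}
$$

By Sec. II B, $\Psi$ is local and has norm $1+O(\hbar^\infty)$. Its intensities factorize exactly:

$$
I_n=S(\theta-E_n)\,|\langle n|g\rangle|^2,\qquad S(\omega)=\Big|\sum_tf_te^{i\omega t}\Big|^2 . \tag{17}
$$

Averaging $\theta$ uniformly over the circle removes all dependence on the unknown eigenvalues. With $A_t=\sum_s\bar f_sf_{s+t}$, Parseval's identity gives

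$$
\mathbb E\,{\rm IPR}(\Psi)=\Big(\sum_t|A_t|^2\Big)\,\mathbb E\,{\rm IPR}(g)+O(\hbar^\infty)\ \ge\ (2-o(1))\sum_t|A_t|^2 . \tag{18}
$$

This is the product formula underlying (2), now as a proven inequality.

### B. The best window

Let $\Lambda_T$ be the maximum of $\sum_t|A_t|^2$ over normalized windows on $T$ consecutive sites. Its continuum analogue is

$$
\kappa=\sup\left\{\frac1{2\pi}\int_{\mathbb R}|\hat f|^4\,d\omega\ :\ {\rm supp}f\subset[0,1],\ \|f\|_2=1\right\}. \tag{19}
$$

The value $\kappa=0.68698\ldots$ was determined in [10]. Our arguments use only the definition (19). For orientation, the flat window already gives $2/3$.

We need the limit $\Lambda_T/T\to\kappa$. It is also treated in [15], and we include a short proof. Sampling a nearly optimal continuous $f$ shows that $\liminf\Lambda_T/T\ge\kappa$.

Conversely, take a discrete window and a small $\eta>0$. After multiplying $f_t$ by a suitable $e^{i\omega_0t}$, we may assume that at most a fraction $\eta/\pi$ of $\int S^2$ lies within $\eta$ of $\omega=\pi$. Choose a compactly supported $\chi$ such that

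$$
|\hat\chi(\omega)|\ge1-\eta\ \text{ for }|\omega|\le\pi-\eta,\qquad \sum_k|\hat\chi(\omega+2\pi k)|^2\le1+\eta\ \text{ for all }\omega.
$$

Such a $\chi$ is obtained by truncating the inverse transform of a smooth cutoff. The function $\sum_tf_t\chi(\cdot-t)$ has squared norm at most $1+\eta$, and its support has length $T+O_\eta(1)$. Applying (19) after rescaling gives

$$
(1-\eta)^4(1-\eta/\pi)\sum_t|A_t|^2\le(1+\eta)^2\kappa\,\big(T+O_\eta(1)\big).
$$

This proves the limit.

Now choose the maximizing window in (18). Since $T=(1-4\delta)T_E+O(1)$ and $\delta$ is arbitrary, we obtain (3). In particular, at least one member of the family attains that bound.

### C. An exact test: cat maps

Let $M$ be a hyperbolic matrix in $SL(2,\mathbb Z)$ with $M\equiv1\pmod2$. Let $p$ be one of the infinitely many odd primes for which $({\rm tr}M)^2-4$ is a quadratic nonresidue, and let $N=p^\ell\to\infty$. We show that (18) is then an asymptotic equality, for every eigenbasis. The counting method is that of Kurlberg and Rudnick [16]; see [17] for related small-scale estimates.

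The phase space translations $\hat T_k$, $k\in\mathbb Z^2$, have two standard properties [16]. First, $U^\dagger\hat T_kU=\hat T_{kM}$. Second, $|{\rm tr}\,\hat T_{k'}^\dagger\hat T_k|$ equals $N$ if $k\equiv k'\pmod N$, and vanishes otherwise.

The periodized thermal state has the expansion

$$
\tau_{z,x}=\frac1N\sum_kb_k\hat T_k,\qquad |b_k|=e^{-\pi a|k|^2/2N}.
$$

For small $\eta>0$, terms with $|k|>k_1=N^\eta\sqrt{N/a}$ are negligible.

Let $\bar\tau$ be the infinite time average of $\tau_{z,x}$. It has the same diagonal elements $Q_n$, so $\sum_nQ_n^2\le{\rm tr}\,\bar\tau^2={\rm tr}\,\tau_{z,x}\bar\tau$. Therefore

$$
N\sum_nQ_n^2\le1+\sum_{0<|k|\le k_1}\frac{m(k)}{{\rm per}(k)}+O(\hbar^\infty). \tag{20}
$$

Here ${\rm per}(k)$ is the period of $k$ under $M$ modulo $N$, and $m(k)$ counts the vectors $k'$ with $|k'|\le k_1$ on that orbit.

To bound $m(k)$, use the invariant quadratic form $q(k)=\det(k,kM)$, whose discriminant is $({\rm tr}M)^2-4$. The conditions $q(k')\equiv q(k)\pmod N$ and $|k'|\le k_1$ allow $O(N^{2\eta})$ values of $q(k')$, all nonzero. Each value is taken $O(N^\eta)$ times in the disk, by the divisor bound in the quadratic field together with the $O(\log N)$ available units. Thus $m(k)=O(N^{3\eta})$.

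To bound the periods, write $k=p^jk_0$ with $k_0\not\equiv0\pmod p$. Our choice of $p$ gives $q(k_0)\not\equiv0\pmod p$, so $k_0$ and $k_0M$ form a basis modulo every power of $p$. Hence ${\rm per}(k)$ is the order of $M$ modulo $p^{\ell-j}$. Beyond a fixed power of $p$, this order gains a factor $p$ with each further power. It is therefore at least a constant times $N/p^j$.

For each $j$ there are $O(k_1^2p^{-2j})$ such vectors $k$. Summing over $j$ in (20) gives, uniformly in $x$,

$$
N\sum_nQ_n^2\le1+O(N^{5\eta}/a).
$$

Insert this into (15), which is an equality for $d=1$, and use the upper bound in (10) together with (13). The result is

$$
\mathbb E\,{\rm IPR}(g)\le2+o(1)+O(N^{5\eta}/L).
$$

The last term vanishes when $\eta<\delta/20$. Thus, for every window,

$$
\mathbb E\,{\rm IPR}(\Psi)=(2+o(1))\sum_t|A_t|^2 . \tag{21}
$$

This proves result 2. The product formula is asymptotically exact here for a deterministic chaotic system.

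## V. THE STRONGEST SCARS

To obtain (4), we give up half of the averaging time in exchange for many independent seeds. Take $\beta=\frac14$, so that $T=(\frac12-2\delta)T_E+O(1)$. Let $B'$ be the ball concentric with $B$ of half its radius, and set

$$
g=K^{-1/2}\,\pi_{B'}^{1/2}\,\xi,\qquad K={\rm tr}\,\pi_{B'}\asymp N^{1/2}, \tag{22}
$$

where $\xi$ is a standard complex Gaussian vector. The mean of $\|g\|^2$ is 1 and its variance is at most $1/K$. With probability tending to one, $g$ has norm $1+o(1)$ and lives in $B$, so Sec. II B applies.

We have $\langle n|g\rangle=K^{-1/2}\langle v_n|\xi\rangle$ with $v_n=\pi_{B'}^{1/2}|n\rangle$. These vectors satisfy

$$
\sum_n|v_n\rangle\langle v_n|\le1,\qquad\sum_n\|v_n\|^2=K .
$$

We select many nearly orthogonal ones by the argument of Dvoretzky and Rogers [18].

Fix a small $\eta>0$, and call $v_n$ *long* if $\|v_n\|^2\ge(1-\eta)K/N$. The squared norms of the long vectors sum to at least $\eta K$. If $\Pi$ projects on a subspace of dimension less than $\eta^2K$, then $\sum_n\|\Pi v_n\|^2<\eta^2K$. Some long vector must therefore satisfy $\|\Pi v_n\|^2<\eta\|v_n\|^2$.

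Repeating this step gives $\lfloor\eta^2K\rfloor$ vectors. Each has a component orthogonal to its predecessors with squared norm at least $(1-\eta)^2K/N$.

Conditioned on the earlier amplitudes, each selected $\langle n|g\rangle$ is thus a complex Gaussian of variance at least $(1-\eta)^2/N$. A nonzero mean only lowers the probability of falling in a disk centered at zero. Hence

$$
{\rm Prob}\left[\max_n|\langle n|g\rangle|^2\le(1-\eta)^3\frac{\log K}{N}\right]\le\left(1-K^{\eta-1}\right)^{\lfloor\eta^2K\rfloor}\longrightarrow0 .
$$

Use the flat window in (16), and tune $\theta$ to the quasienergy of the maximizing eigenstate. Then $I_n=T|\langle n|g\rangle|^2$ by (17). Since $\log K=\frac12\log N+O(1)$ and $\delta,\eta$ are arbitrary, Eq. (4) follows.

## VI. THE LIMIT OF LOCAL MEASURES

We now take $d=1$ and allow arbitrary local test states.

### A. Escape from the orbit

Let $\Omega_1$ be a small fixed disk about the fixed point, and let $\Gamma_0=U\pi_{\Omega_1}$. This operator propagates for one step after absorbing what has left the disk. We claim that, for $\delta<1/150$ and $\Omega_1$ small enough,

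$$
\|\Gamma_0^{T'}\|=O(\hbar^\delta)\qquad\text{for some }T'=(1+10\delta)T_E+O(1). \tag{23}
$$

Estimates of this type are familiar from open systems [19]. Here is a direct derivation.

Set

$$
t_2=\lceil T_E/2\rceil,\qquad t_3=\lceil10\delta T_E\rceil,\qquad T'=2t_2+t_3 .
$$

Suppose a pseudo-orbit in $\Omega_1$ has $|u|\ge|v|$, with $|u|$ larger than a fixed multiple of $\sigma$. Then both conditions persist, and $|u|$ grows by at least $e^{\lambda(1-\delta)}$ per step. The same holds for $v$ in backward time.

A pseudo-orbit that remains in $\Omega_1$ for $t_2$ steps in each direction must therefore have $|x_0|=O(\hbar^{1/2-\delta/2})$. Let $B_0$ be the disk of radius $\hbar^{1/2-\delta}$ about the origin. By Sec. II A,

$$
\Gamma_0^{T'}=\Gamma_0^{t_2}\,\big(\pi_{B_0}\Gamma_0^{t_3}\pi_{B_0}\big)\,\Gamma_0^{t_2}+O(\hbar^\infty).
$$

During the middle $t_3$ steps, the state stays within $r_1=\hbar^{1/2-12\delta}$ of the origin, where $\Gamma_0$ acts as $U$. We replace $U$ by $U_{\rm lin}$ one step at a time, expanding in coherent states and using (H2). Each step costs $O(r_1^3/\hbar)$ times the number $O(r_1^2/\hbar)$ of Planck cells involved. Integration over $B_0$ costs a further factor $N|B_0|=O(\hbar^{-2\delta})$. The total error is $O(\hbar^{1/2-70\delta})$, which is $O(\hbar^\delta)$.

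Finally, a Gaussian integral gives

$$
|\langle y|U_{\rm lin}^{t_3}|x\rangle|=O(e^{-\lambda t_3/2})=O(\hbar^{5\delta}).
$$

Integrating over $x,y\in B_0$ yields $\|\pi_{B_0}U_{\rm lin}^{t_3}\pi_{B_0}\|=O(\hbar^{\delta})$. This proves (23).

### B. A system with the weakest possible scars

Let $\Omega_2$ be a disk containing $\Omega_1\cup M\Omega_1$ in its interior. Let $\mathcal H_{\rm in}$ be the span of the eigenvectors of $\pi_{\Omega_2}$ with eigenvalue at least $\frac12$. Up to negligible errors, it contains every state living in $\Omega_2$. Its dimension is at most $2\,{\rm tr}\,\pi_{\Omega_2}$. By shrinking the disks, we can make the dimension $m$ of its orthogonal complement $\mathcal H_{\rm out}$ at least $(1-\delta)N$.

Let $\Gamma$ be the compression of $\Gamma_0$ to $\mathcal H_{\rm in}$. It differs negligibly from $\Gamma_0$ and so obeys (23). Since $\Gamma$ is a contraction and $m\ge N/2$, it can be completed to a unitary matrix with blocks $\Gamma,X,Y,Z$. Define

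$$
U'=\begin{pmatrix}1&0\\0&V\end{pmatrix}\begin{pmatrix}\Gamma&X\\Y&Z\end{pmatrix}, \tag{24}
$$

where $V$ is Haar distributed on $\mathcal H_{\rm out}$.

If $\psi$ lives well inside $\Omega_1$, then $\Gamma\psi=U\psi+O(\hbar^\infty)$ already accounts for the whole norm. Hence $U'\psi=U\psi+O(\hbar^\infty)$. The inverses then also agree on a smaller disk. In particular, $U'$ satisfies (H1) and (H2) with the same classical map.

We compute the eigenstate statistics of $U'$ by phase averaging, a device familiar from quantum graphs [20]. By (23), the spectral radius of $\Gamma$ is less than one. For $\zeta=e^{i\omega}$ we may therefore put

$$
R=(\zeta-\Gamma)^{-1}X,\qquad \mathcal S=\zeta^{-1}(Z+YR).
$$

The second matrix in (24) sends $(Ry,y)$ to $\zeta(Ry,\mathcal Sy)$, so $\mathcal S$ is unitary. Differentiate this relation in $\omega$ and take the inner product with the undifferentiated relation. This gives

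$$
i\,\mathcal S^\dagger\partial_\omega\mathcal S=1+R^\dagger R .
$$

The eigenvectors of $U'$ with eigenvalue $\zeta$ are the vectors $(Ry,y)$ with $V\mathcal Sy=y$. For a unit eigenvector $y$ of $V\mathcal S$, the eigenphase decreases with $\omega$ at the rate

$$
W(y)=1+\|Ry\|^2\ge1 .
$$

This number is also the squared norm of $(Ry,y)$.

Replace $V$ by $e^{-i\phi}V$, which has the same distribution, and average over $\phi$. Along each analytic eigenphase branch of $V\mathcal S(\omega)$, change variables from $\phi$ to $\omega$. The Jacobian is $W$. For almost every $V$, distinct branches meet at only finitely many points, so the spectrum of $U'$ is almost surely simple.

At fixed $\omega$, the matrix $V\mathcal S$ is Haar distributed, and its eigenvectors are uniform on the sphere. For a unit vector $\Psi\in\mathcal H_{\rm in}$ and any nonnegative function $h$, we obtain

$$
\mathbb E_{U'}\sum_nh(I_n)=m\int_0^{2\pi}\frac{d\omega}{2\pi}\ \mathbb E_y\left[W\,h\!\left(\frac{|\langle\Psi|Ry\rangle|^2}{W}\right)\right]. \tag{25}
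$$

Every local test state lies in $\mathcal H_{\rm in}$ up to a negligible error, so (25) applies to it.

The quantity $|\langle\Psi|Ry\rangle|^2$ is distributed as $S_\Psi(\omega)|y_1|^2$, where $S_\Psi=\|R^\dagger\Psi\|^2$. From $XX^\dagger=1-\Gamma\Gamma^\dagger$ we find

$$
S_\Psi(\omega)=1+2\,{\rm Re}\sum_{t\ge1}e^{-i\omega t}\langle\Psi|\Gamma^t|\Psi\rangle .
$$

By (23), the terms with $t\ge T'$ total $O(T'\hbar^\delta)$. Thus $S_\Psi$ is bounded above by a nonnegative trigonometric polynomial of degree less than $T'$ and mean $1+o(1)$. By the Fejér–Riesz theorem, that polynomial is the envelope $S$ of some window on $T'$ sites. Consequently

$$
\int S_\Psi^2\,\frac{d\omega}{2\pi}\le(\kappa+o(1))\,T',\qquad \max_\omega S_\Psi\le(1+o(1))\,T' . \tag{26}
$$

Take $h(I)=I^2$ in (25). Using $W\ge1$ and $\mathbb E|y_1|^4=2/[m(m+1)]$, we get

$$
\mathbb E_{U'}\,{\rm IPR}(\Psi)\le\frac{2N}{m+1}\,(\kappa+o(1))\,T' .
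$$

Since $\delta$ is arbitrary, this is (5). The bound is uniform in $\Psi$, so it also holds for any random test state chosen independently of $V$.

Next take $h$ to be the indicator of $I>I_*$, and put $s=I_*/\max S_\Psi$. On the event that contributes to (25), we have $W\le S_\Psi|y_1|^2/I_*$ and $|y_1|^2>s$. The density of $|y_1|^2$ is $(m-1)(1-|y_1|^2)^{m-2}$, and $S_\Psi$ has mean one. Therefore

$$
{\rm Prob}\big[\max_nI_n>I_*\big]\le I_*^{-1}\,(1+ms)\,e^{-(m-1)s}.
$$

For $I_*=(1+\delta)T'\log N/m$, the right side is at most $N^{-\delta+o(1)}$. This completes result 4.

The last estimate also survives the tuning of $\theta$ used in Sec. V. The amplitude $\langle n|\Psi\rangle$ is a trigonometric polynomial of degree $t_1$ in $\theta$. By Bernstein's inequality, a grid of $T^2$ values of $\theta$ captures its maximum up to a factor $1+o(1)$, and a union bound over the grid applies.

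## VII. EXTENSION TO LONGER ORBITS AND REAL STATES

### A. Longer orbits of maps

Let the orbit have a fixed period $T_P$, and assume (H1) near each of its points. Apply Sec. II B to $M^{T_P}$ at one of these points, with $t_1$ rounded down to a multiple of $T_P$. The exponent of this map is $\lambda T_P$, so $t_1$ is still given by (6) up to $O(1)$ when counted in single steps.

This proves (7) for times that are multiples of $T_P$. At other times, $U^{t'}g$ and $U^{-t''}g$ live near different points of the orbit, and (7) holds again. Sections III–V use nothing else about the orbit. Results 1–3 therefore hold with $\lambda$ the exponent per step.

### B. Time reversal

Suppose $U$ has an antiunitary symmetry $\Theta$, with $\Theta^2=1$ and $\Theta U\Theta=U^{-1}$. Suppose also that $\Theta$ carries states living near our orbit to states living near a different orbit. Choose the eigenbasis so that $\Theta|n\rangle=|n\rangle$, and form

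$$
\Psi'=\big(e^{i\phi}\Psi+e^{-i\phi}\Theta\Psi\big)/\sqrt2 .
$$

The two terms have negligible overlap, so $\Psi'$ is normalized. Its amplitudes are $\sqrt2\,{\rm Re}\,(e^{i\phi}\langle n|\Psi\rangle)$. Averaging over $\phi$ multiplies their fourth power by $\frac32$ relative to $|\langle n|\Psi\rangle|^4$. These real test states, which live on the pair of orbits, therefore obey (3) with $3\kappa$ in place of $2\kappa$. This recovers the value $F=3$.

## VIII. SUMMARY AND CONCLUDING REMARKS

The product formula for the scar IPR has two factors, and we have derived both without a statistical hypothesis about the system. The logarithm comes from the time a packet can spend near the orbit without overlapping itself. The factor 2 comes from the equality of the direct and exchange terms for a pure state. With the optimal window these give $2\kappa T_E$. For a fixed point in one degree of freedom this is the exact amount that local information can guarantee, and cat maps attain it.

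The lower bounds do not use global chaos. They are a baseline that every system with a hyperbolic orbit must reach, and a measured IPR should be compared against that baseline.

The results have definite limits. Our seeds lie slightly off the orbit, at distance $\hbar^{1/2-\delta}$ in (3) and about $\hbar^{1/4}$ in (4). In the language of [2], the test states are superpositions of off-resonance hyperbolic states. The factor 2 is proved on average over the family, and not for one prescribed state centered exactly on the orbit. The comparison system of Sec. VI is semiclassical only near the orbit, and optimality is proved only for $d=1$. The upper and lower constants for the largest overlap differ by a factor of four. Continuous-time flows are not treated.
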